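# A Nearly Optimal Associative Cutoff in String Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the finite mode regularization by which Bars and Matsuo removed the associativity anomaly of open string field theory. It leaves $2N$ oscillator frequencies undetermined, and its rate of convergence has been known only numerically, as $N^{-1.33}$ for matter and $N^{-0.67}$ for ghosts. We show that these cutoffs correspond one to one to $N$-point quadrature rules on the spectrum of the star product. We then give an explicit rule for which associativity is exact at every $N$, while each frequency and each Neumann coefficient converges as $e^{-c\sqrt N}$ for any $c<\pi/2$. For the nonzero modes the estimate is uniform over all $n$-string vertices. Siegel gauge Feynman integrands converge at a rate of the same type at any loop order. No cutoff of this class has a uniform error below a constant times $e^{-\pi\sqrt{2N}}$, and the conventional one has a uniform error at least of order $1/\ln N$.

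## 1 Introduction

The gauge symmetry of Witten's open string field theory [1] rests on the associativity of the star product. In the split string and Moyal formalisms [2] this property looks automatic, but it fails for certain string fields [3]. Bars and Matsuo [4] traced the failure to the infinite matrices $T,R$ that convert full string modes into half string modes. They removed it by passing to $N\times N$ matrices with the same algebra. Other regularizations, such as oscillator level truncation [5] or the addition of strips to the vertex [6], give up associativity at finite cutoff.

The finite matrices and the Neumann coefficients were later obtained in closed form [7], and the construction was extended to Feynman graphs and fermionic ghosts [8, 9]. Two questions remained. The first, raised in [4], is how to choose the $2N$ frequencies $\kappa_m$. In practice one takes $\kappa_m=m$. The second is how well the finite theory approximates the string. The best result we know is the numerical study of Bars, Kishimoto and Matsuo [9]. For $\kappa_m=m$ they found errors in the cubic vertex of order $N^{-1.33}$ for matter and $N^{-0.67}$ for ghosts.

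In this paper we answer both questions in three steps.

In the first step we reduce the defining relations to one linear equation for the inverse frequency matrix. Its solutions are labelled by positive measures. The open string corresponds to a continuous measure, and a cutoff is a quadrature rule for it. Every positive rule gives an associative theory, so the frequencies can be fixed by asking for an accurate rule.

In the second step we choose such a rule and prove that its error is $O(e^{-c\sqrt N})$, which is smaller than any power of $N$.

In the third step we prove lower bounds. They show that the exponent $\sqrt N$ cannot be improved if all vertices are to be approximated at once.

Several ingredients are borrowed. The diagonalization of the infinite vertex is due to [10, 11, 12], and the continuum form of the kernel in section 3 appears in [13]. The correspondence between interlacing spectra and measures is known in the theory of Hankel operators, from the work of Gérard and Grellier [14] and Gérard and Pushnitski [15]. The quadrature is Stenger's sinc method [16], and the lower bound uses a theorem of Stahl [17]. To our knowledge, the identification of the relations of [4] with this Hankel problem, the resulting cutoff and the error bounds are new.

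## 2 Split String Variables at Finite $N$

We first collect the formulas that we need. A bar denotes the transpose, and $e,o$ label even and odd modes.

### 2.1 Defining relations

A regulator of rank $N$ consists of real $N\times N$ matrices $T,R$, vectors $v,w$ and positive diagonal matrices $\kappa_e,\kappa_o$ such that [4]

$$
TR=1,\quad R=\kappa_o^{-2}\bar T\kappa_e^2,\quad R=\bar T+v\bar w,\quad v=\bar Tw,\quad w=\bar Rv. \tag{1}
$$

For any regulator the star product is a Moyal product in finitely many variables, and there is no anomaly. Multiplying the two expressions for $R$ by $T$ gives

$$
\bar T\kappa_e^2T=\kappa_o^2,\qquad \bar TT=1-v\bar v. \tag{2}
$$

Conversely, (2) implies (1) with $R=T^{-1}$ and $w=\bar Rv$. We call a regulator nondegenerate if $\kappa_e$ and $\kappa_o$ have no common eigenvalue. Equating the two expressions for $R$ then gives [7]

$$
T_{eo}=\frac{w_ev_o\kappa_o^2}{\kappa_e^2-\kappa_o^2},\qquad R_{oe}=\frac{w_ev_o\kappa_e^2}{\kappa_e^2-\kappa_o^2}. \tag{3}
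$$

On the space of all $2N$ modes we define

$$
K=\begin{pmatrix}\kappa_o&0\\0&\kappa_e\end{pmatrix},\quad
\Theta=\begin{pmatrix}0&\bar t\\t&0\end{pmatrix},\quad
t=\kappa_e^{1/2}T\kappa_o^{-1/2},\quad u=\kappa_o^{-1/2}v, \tag{4}
$$

where $u$ vanishes on the even modes. The twist matrix $C$ equals $-1$ on odd modes and $+1$ on even modes.

### 2.2 Vertices

All Neumann matrices are functions of $\Theta$ [7]. It is convenient to derive them in the following form. The two halves of a string are $x_e\pm Tx_o$. Put $X=K^{1/2}x$, and take the discrete Fourier transform over the $n$ strings of a vertex. In the sector where successive strings differ by $e^{2i\theta}$, with $\theta=0,\pi/n,\dots,(n-1)\pi/n$, the overlap condition is

$$
X_e\sin\theta=i\,tX_o\cos\theta .
$$

A delta function supported on a subspace has the Neumann matrix $2\Pi-1$, where $\Pi$ is the orthogonal projector onto that subspace. Computing the projector $\Pi_\theta$ onto this graph, we obtain

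$$
M_\theta\equiv C(2\Pi_\theta-1)=\frac{i\Theta\cos\theta-\sin\theta}{i\Theta\cos\theta+\sin\theta}. \tag{5}
$$

The matrices $CV^{IJ}$ of the $n$-string vertex are the Fourier coefficients of these unitary matrices. For $n=3$ one recovers $CV^{11}=(\Theta^2-1)/(\Theta^2+3)$.

The momentum couples to the vector $W=\kappa_e^{-1/2}w=\Theta^{-1}u$, because $x_0=x(\pi/2)+\bar wx_e$. The sector $\theta=0$ carries no momentum. In the other sectors, with $\gamma=\cot\theta$, the zero mode coefficients are fixed multiples of

$$
\Pi_\theta W=-i\gamma(1-i\gamma\Theta)^{-1}u,\qquad \bar W\Pi_\theta W=\gamma^2\,\bar u(1+\gamma^2\Theta^2)^{-1}u. \tag{6}
$$

The Siegel gauge ghost matrices follow from the matter ones by $\Theta\to\Theta^{-1}$, up to signs and conjugation by $K^{1/2}$ [9]. They involve no new functions, since $M_\theta(\Theta^{-1})=-M_{\theta+\pi/2}(\Theta)$.

Let $\psi_m$, $m\geq1$, be the unit eigenvectors of $K$, and put $\psi_0=u$. We therefore have to control the frequencies and the numbers

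$$
f_{mm'}=\bar\psi_mf(\Theta)\psi_{m'},\qquad m,m'\geq0. \tag{7}
$$

### 2.3 The infinite theory

For the open string, $\kappa_m=m$ and $\sum_ov_oz^o=\frac{2\sqrt2}{\pi}\arctan z$. We use the following known result [7, 10, 11, 12]. The polynomials defined by

$$
\sum_{m\geq1}\phi_m(k)\frac{z^m}{\sqrt m}=\frac{e^{k\arctan z}-1}{k} \tag{8}
$$

form an orthonormal basis for the measure $k\,dk/(2\sinh\frac{\pi k}{2})$ on the real line. When the $m$-th mode is identified with $\phi_m$, the matrix $\Theta$ becomes multiplication by $\tanh\frac{\pi k}{4}$.

## 3 Regulators as Quadrature Rules

### 3.1 General solution

In this subsection we show that the nondegenerate regulators of rank $N$, up to the order and signs of the basis vectors, correspond one to one to the measures

$$
\nu=\sum_{j=1}^N\lambda_j(\delta_{\tau_j}+\delta_{-\tau_j}),\qquad 0<\tau_1<\dots<\tau_N<1,\quad\lambda_j>0. \tag{9}
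$$

The space of modes is $L^2(\nu)$, the odd modes are the even functions of $\tau$, and

$$
\Theta=\tau,\qquad u=1,\qquad (K^{-1}\psi)(\tau)=\int\frac{\psi(\tau')\,d\nu(\tau')}{1-\tau\tau'}. \tag{10}
$$

In terms of $t$, the first relation in (2) reads $\bar t\kappa_et=\kappa_o$, or equivalently $t\kappa_o^{-1}\bar t=\kappa_e^{-1}$. The second reads $\bar t\kappa_e^{-1}t=\kappa_o^{-1}-u\bar u$. These are the two blocks of the single equation

$$
G-\Theta G\Theta=u\bar u,\qquad G\equiv K^{-1}. \tag{11}
$$

In any orthonormal eigenbasis of $\Theta$ it becomes $(1-\tau_\alpha\tau_\beta)G_{\alpha\beta}=u_\alpha u_\beta$. Since $G_{\alpha\alpha}>0$, we have $|\tau_\alpha|\leq1$, with equality exactly when $u_\alpha=0$.

Suppose that $1$ is an eigenvalue of $\Theta$. The same equation shows that $G$ preserves its eigenspace, so $G$ has an eigenvector with $\Theta\psi=\psi$. The even and odd parts of $\psi$ are both nonzero and have the same frequency, which is excluded. The eigenvalue $-1$ is excluded too, because $C\Theta C=-\Theta$.

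Hence no eigenvector of $\Theta$ is orthogonal to $u$, and the spectrum is simple. It does not contain zero, since $t$ is invertible. The spectral measure of $u$ is even because $Cu=-u$. It therefore has the form (9), and (11) gives (10).

Conversely, take any measure (9). The kernel $\sum_{a\geq0}(\tau\tau')^a$ in (10) is positive definite, commutes with $\tau\to-\tau$, and satisfies (11). It thus defines a regulator.

To see that this regulator is nondegenerate, put $H=\kappa_o^{-1}$, $A=\bar tt$ and $Y=H^{1/2}AH^{1/2}$. The positive matrix $Y$ has the spectrum of $tH\bar t=\kappa_e^{-1}$. Since $AHA=H-u\bar u$, it obeys

$$
Y^2=H^2-H^{1/2}u\bar uH^{1/2}.
$$

If an eigenvector $\psi$ of $H$ were orthogonal to $u$, we would have $Y\psi=H\psi$ and hence $A\psi=\psi$. This is impossible because $A<1$. The rank one perturbation therefore interlaces the two spectra strictly, so that $\kappa_1<\kappa_2<\dots<\kappa_{2N}$. This completes the proof.

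### 3.2 The measure of the open string

The infinite theory also has the form (10). Put $y=\pi k/4$, $\tau=\tanh y$, and

$$
d\nu_\infty=\frac{\tau^2\,dy}{y\sinh2y},\qquad \psi_m=\frac{k\,\phi_m(k)}{\sqrt2\,\tau}. \tag{12}
$$

By section 2.3, the $\psi_m$ form an orthonormal basis of $L^2(\nu_\infty)$ in which $\Theta=\tau$. Their generating function is

$$
\Psi=\sum_{m\geq1}\psi_m\frac{z^m}{\sqrt m}=\frac{e^{qy}-1}{\sqrt2\,\tau},\qquad q=\frac4\pi\arctan z. \tag{13}
$$

To verify the rest of (10) we use

$$
z\partial_z\Psi\,d\nu_\infty=\frac{\sin(\pi q/2)}{\sqrt2\,\pi}\,\frac{e^{qy}\,dy}{\cosh^2y},\qquad \int_{-\infty}^\infty\frac{e^{qy}\,dy}{\cosh^2y}=\frac{\pi q}{\sin(\pi q/2)}.
$$

These give $\int z\partial_z\Psi\,d\nu_\infty=q/\sqrt2=\sum_ov_oz^o$, which says that $u=1$. Together with

$$
\frac1{(1-\tau\tau')\cosh^2y'}=\frac1\tau\int_0^y\frac{d\eta}{\cosh^2(y'-\eta)},
$$

they also give $\int z\partial_z\Psi(\tau')\,d\nu_\infty(\tau')/(1-\tau\tau')=\Psi(\tau)$. Thus $\psi_m$ is an eigenfunction of the kernel in (10) with eigenvalue $1/m$. The operator is bounded: on $L^2(dy)$ it is convolution with $1/\cosh y$, multiplied on both sides by the bounded function $(\tau/2y)^{1/2}$.

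The anomaly has a simple meaning here. The vector $W$ is the function $1/\tau$, which is not square integrable for $\nu_\infty$. It is square integrable for every measure (9).

## 4 A Rapidly Convergent Regularization

We now choose a quadrature rule for $\nu_\infty$. For $\tau>0$ set $\sinh y=e^s$. Then

$$
\tau(s)=\frac{e^s}{\sqrt{1+e^{2s}}},\qquad d\nu_\infty=\rho(s)\,ds,\qquad \rho=\frac{\tau^2(1-\tau^2)}{2y}.
$$

Our regulator is the measure $\nu_N$ of the form (9) with

$$
h=\frac\pi{\sqrt N},\qquad s_j=\Big(j-\frac{N+1}2\Big)h,\qquad \tau_j=\tau(s_j),\qquad\lambda_j=h\rho(s_j). \tag{14}
$$

Explicitly, the inverse odd and even frequencies are the eigenvalues of the $N\times N$ matrices

$$
\frac{2\sqrt{\lambda_j\lambda_l}}{1-\tau_j^2\tau_l^2}\qquad\text{and}\qquad\frac{2\tau_j\tau_l\sqrt{\lambda_j\lambda_l}}{1-\tau_j^2\tau_l^2}.
$$

By section 3.1, all the relations (1) hold exactly at every $N$.

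Our main estimate is the following. Let $f$ be analytic and bounded on the two sectors $\Sigma=\{0<|\tau|<1,\ |\arg(\pm\tau)|<\pi/4\}$, and let $\|f\|$ be its supremum there.

*For every $0<c<\pi/2$ there are constants $B,\delta>0$, depending only on $c$, such that for $0\leq m,m'\leq\delta\sqrt N$, with suitable signs of the basis vectors,*

$$
|\kappa_m-m|\leq B^{m+1}e^{-c\sqrt N},\qquad \big|f^{(N)}_{mm'}-f^{(\infty)}_{mm'}\big|\leq B^{m+m'+1}\|f\|\,e^{-c\sqrt N}. \tag{15}
$$

Here $\kappa_0\equiv0$. Before giving the proof we list the consequences.

On $\Sigma$ we have $|\mathrm{Im}\,\tau|\leq|\tau|/\sqrt2$. Hence $|\sin\theta\pm i\tau\cos\theta|^2$ lies between $(1\mp2^{-1/2})(\sin^2\theta+|\tau|^2\cos^2\theta)$, and

$$
\|M_\theta\|\leq1+\sqrt2\qquad\text{for all }\theta .
$$

So (15) holds for the matter and ghost Neumann coefficients with constants independent of the number of strings. It also holds for all wedge states and for the sliver, whose matter matrices are averages of $M_\theta$ over $\theta$. For the zero mode coefficients (6) the bound acquires a factor of at most order $n^2$. Taking $f=\tau$ and $f=1$ shows that each entry of $T$ and $v$ converges at the same rate, and then so do those of $w$ and $R$, by (3).

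### 4.1 Quadrature estimates

Fix $c$, and put $d=c/2<\pi/4$ and $\epsilon=1-2c/\pi$. We work in the strip $|\mathrm{Im}\,s|\leq d$, and write $\sigma=\mathrm{Re}\,s$ and $\sigma_+=\max(\sigma,0)$. In the proof, $B$ may increase from line to line. Every integral over $\nu$ has two parts, related by $\tau\to-\tau$, which obey the same bounds. We display only one.

With $Z=e^{2s}$ we have $\mathrm{Re}\,Z\geq|Z|\cos2d$ and $\tau^2=Z/(1+Z)$. It follows that $|\arg\tau|\leq d$, that $|1+Z|\geq\max(1,|Z|)$, and that

$$
|1+Z|-|Z|=\frac{1+2\,\mathrm{Re}\,Z}{|1+Z|+|Z|}\geq\cos2d .
$$

Therefore $\tau\in\Sigma$ and

$$
|\tau|\leq\min(1,e^\sigma),\qquad \tfrac12e^{-2\sigma_+}\leq|1-\tau^2|\leq e^{-2\sigma_+},\qquad 1-|\tau|^2\geq|1-\tau^2|\cos2d. \tag{16}
$$

The function $y/\tau$ has no zeros in the strip and tends to $1$ as $\sigma\to-\infty$, while $y-s\to\ln2$ as $\sigma\to+\infty$. Thus

$$
B^{-1}(1+\sigma_+)\leq|y/\tau|\leq B(1+\sigma_+),\qquad|y|\leq\sigma_++B. \tag{17}
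$$

Apply Cauchy's estimate to (13), on a circle in $z$ small enough that $|q|\leq\epsilon$. This gives

$$
|\psi_m|\leq B^{m+1}|y/\tau|\,e^{\epsilon\sigma_+}, \tag{18}
$$

which is also true for $\psi_0=1$.

We use the standard bound for the trapezoidal rule [16]. Suppose $\Phi$ is analytic in the strip, tends to zero uniformly at its ends, and has $\int|\Phi|\,d\sigma\leq\Lambda$ on every horizontal line. Then

$$
\Big|h\sum_{j\in\mathbb Z}\Phi(s_j)-\int\Phi\,ds\Big|\leq\frac{2\Lambda}{e^{2\pi d/h}-1}. \tag{19}
$$

Taking scalar products extends this to functions with values in a Hilbert space. The rule (14) omits the nodes with $|s_j|>\pi\sqrt N/2$. Both $2\pi d/h$ and $(1-\epsilon)\pi\sqrt N/2$ equal $c\sqrt N$, so

$$
\|\Phi\|\leq\Lambda e^{-(1-\epsilon)|\sigma|}\quad\Longrightarrow\quad\Big\|h\sum_{j=1}^N\Phi(s_j)-\int\Phi\,ds\Big\|\leq B\Lambda e^{-c\sqrt N}. \tag{20}
$$

### 4.2 Convergence of the low modes

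The finite and infinite theories act on different spaces, so we transfer both to $\ell^2$. For either measure define $E:\ell^2\to L^2(\nu)$ by $(E\xi)(\tau)=\sum_{a\geq0}\xi_a\tau^a$. By (10), $EE^*=K^{-1}$. In the opposite order we obtain the Hankel matrix

$$
\Gamma=E^*E,\qquad\Gamma_{ab}=\int\tau^{a+b}d\nu .
$$

Its nonzero eigenvalues are $1/\kappa_m$, and its unit eigenvectors are mapped by $E$ to the modes divided by $\sqrt{\kappa_m}$. We denote these eigenvectors by $\xi_m$ in the infinite theory and by $\xi^{(N)}_m$ in the finite one. Thus $\xi_m$ is the sequence of Taylor coefficients of $\psi_m(\tau)/\sqrt m$, and $E_N\xi_m=\psi_m/\sqrt m$ at the nodes.

We need two bounds on $D=\Gamma_N-\Gamma_\infty$:

$$
\|D\xi_m\|\leq B^{m+1}e^{-c\sqrt N},\qquad\|D\|\leq B/\sqrt N. \tag{21}
$$

For the first, let $\chi(\tau)=(1,\tau,\tau^2,\dots)$, whose norm is $(1-|\tau|^2)^{-1/2}$. The vector $D\xi_m$ is the quadrature error of $\chi\psi_m\rho/\sqrt m$. By (16) and (18),

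$$
\|\chi\psi_m\rho\|\leq B^{m+1}|\tau|\,|1-\tau^2|^{1/2}e^{\epsilon\sigma_+}\leq B^{m+1}e^{-(1-\epsilon)|\sigma|},
$$

so (20) applies.

For the second, write $D_{ab}=\mu_{a+b}$. Here $\mu_a$ vanishes for odd $a$, and for even $a$ it is the quadrature error of $2\tau^a\rho$. Hilbert's inequality gives $\|D\|\leq\pi\sup_a(a+1)|\mu_a|$.

For $\sigma\leq0$, the bounds (16) keep $|\tau|$ away from $1$, so $(a+1)|\tau^a\rho|\leq Be^\sigma$. For $\sigma\geq0$ they give $|\tau|^a\leq\exp(-a\beta e^{-2\sigma})$, with $\beta=\frac14\cos2d$. Using (17) as well,

$$
(a+1)|\tau^a\rho|\leq\frac{B}{1+\sigma}\,g\big(\sigma-\tfrac12\ln(a+1)\big),\qquad g(\sigma)=e^{-2\sigma}\exp(-\beta e^{-2\sigma}).
$$

The function $g$ is integrable and has a single maximum. Hence (19) applies with $\Lambda$ independent of $a$. The omitted nodes contribute at most $Be^{-\pi\sqrt N/2}$ on the left and $BN^{-1/2}(\int g+h\max g)$ on the right. This proves (21).

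Now fix $1\leq m\leq\delta\sqrt N$ and put $L=2m+2$. Let $P$ be the projector onto $\xi_1,\dots,\xi_L$, and let $Q=1-P$. By (21),

$$
\eta\equiv\|DP\|\leq B^{m+1}e^{-c\sqrt N}.
$$

We choose $\delta$, depending only on $c$, so small that $\|D\|\leq1/L$ and $8m(m+1)\eta\leq1$.

The operator $\Gamma'=\Gamma_\infty+QDQ$ is block diagonal. Its $P$ block has eigenvalues $1,\frac12,\dots,\frac1L$, and its $Q$ block is smaller than $2/L=1/(m+1)$. Moreover,

$$
\|\Gamma_N-\Gamma'\|=\|DP+PDQ\|\leq2\eta .
$$

By the min-max principle, $|1/\kappa_i-1/i|\leq2\eta$ for all $i\leq m+1$. In particular $|\kappa_m-m|\leq4m^2\eta$, which is the first part of (15).

All eigenvalues of $\Gamma_N$ other than $1/\kappa_m$ lie at a distance of at least $1/(2m(m+1))$ from $1/m$. Since $\|(\Gamma_N-1/m)\xi_m\|\leq\eta$, a choice of sign gives

$$
\|\xi_m^{(N)}-\xi_m\|\leq4m(m+1)\eta .
$$

We apply $E_N$, whose squared norm is $\|\Gamma_N\|\leq B$, and obtain

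$$
\|\psi_m^{(N)}-\psi_m\|_{L^2(\nu_N)}\leq B^{m+1}e^{-c\sqrt N}.
$$

For $m=0$ the difference vanishes. We may therefore replace $\psi^{(N)}$ by $\psi$ in $f^{(N)}_{mm'}=\int f\psi^{(N)}_m\psi^{(N)}_{m'}d\nu_N$, at a cost allowed by (15). What remains is the quadrature error of $f\psi_m\psi_{m'}\rho$. By (16)–(18),

$$
|f\psi_m\psi_{m'}\rho|\leq B^{m+m'+1}\|f\|\,|y|\,|1-\tau^2|\,e^{2\epsilon\sigma_+}\leq B^{m+m'+1}\|f\|\,e^{-(1-\epsilon)|\sigma|}.
$$

A last use of (20) completes the proof of (15).

### 4.3 Feynman graphs

Consider any cubic graph in the Siegel gauge, with fixed momenta, fixed external Fock states and Schwinger parameters $\ell_i\geq\ell_0>0$. We absorb the constant prefactor of the vertex into the coupling, and omit the factors $e^{-\ell_i(p_i^2-1)}$, which do not depend on $N$. In the oscillator form of the Feynman rules [5], the integrand is a Taylor coefficient, in sources for the external oscillators, of

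$$
\frac{\det(1+S\tilde X)}{\det(1-S\tilde V)^{13}}\;e^{-\mathcal Q}. \tag{22}
$$

Here $\tilde V$ and $\tilde X$ are the matter and ghost Neumann matrices, with a weight $e^{-\ell_i\kappa_m/2}$ on each internal half-line. The signed permutation $S$ joins the half-lines. The quadratic form $\mathcal Q$ is built from finitely many weighted rows of these matrices and from the inverses of the two operators in the determinants.

*For the regulator (14), the integrand converges to that of the open string with error $O(e^{-c'\sqrt N})$, where $c'>0$ depends only on $\ell_0$.*

To prove this, pad the finite matrices with zeros. The conjugation by $K^{1/2}$ in the ghost sector commutes with $S$ and with the weights, so it survives only on the finitely many external indices.

Take $L=\lfloor\delta'\sqrt N\rfloor$, with $\delta'\leq\delta$ so small that $B^{2L}\leq e^{c\sqrt N/2}$ for the constant in (15). The errors of the weighted entries with $m,m'\leq L$ then add up to $O(Ne^{-c\sqrt N/2})$. Before weighting, all the other entries are bounded. For $m>L$ and large $N$ we have $\kappa_m\geq\kappa_L\geq L-1$. In either theory, these weighted entries therefore add up to $O(N^2e^{-\ell_0L/2})$.

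The sum of the absolute errors is thus $O(e^{-c'\sqrt N})$, and this sum dominates the trace norm. Because the matrices (5) are unitary, $S\tilde V$ and $S\tilde X$ have operator norm at most $e^{-\ell_0\kappa_1}$, which stays away from $1$. Under this condition the determinants, their reciprocals and the inverse operators are Lipschitz functions on sets bounded in trace norm. The claim follows.

## 5 Limits on the Rate of Convergence

In this section we ask whether another choice of frequencies could do substantially better. It suffices to examine the lowest mode. We define

$$
\Delta_N=\sup_\theta\big|(M_\theta)^{(N)}_{11}-(M_\theta)^{(\infty)}_{11}\big|. \tag{23}
$$

The level one coefficients of the $n$-string vertex form a circulant $n\times n$ matrix whose eigenvalues are the $(M_\theta)_{11}$. These are continuous in $\theta$. Hence $\Delta_N$ is the error of this matrix in operator norm, maximized over $n$. For the regulator (14), the estimate (15) gives $\Delta_N=O(e^{-c\sqrt N})$.

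With $\zeta=\tan\theta$, equation (5) gives

$$
(M_\theta)_{11}=1-2I(\theta),\qquad I=\bar\psi_1\frac{\zeta^2}{\zeta^2+\Theta^2}\psi_1. \tag{24}
$$

In the infinite theory $\phi_1=1$, and

$$
I_\infty=\frac{8\sin^2\theta}{\pi^2}\int_{-\infty}^\infty\frac{y\coth y\;dy}{\cosh2y-\cos2\theta}=\frac{4\theta(\pi-\theta)}{\pi^2}. \tag{25}
$$

To evaluate the integral, take $0<\theta<\pi/2$ and integrate $y(y-i\pi)\coth y/(\cosh2y-\cos2\theta)$ around the strip $0\leq\mathrm{Im}\,y\leq\pi$. The horizontal sides give $-2\pi i$ times the integral. The poles at $i\theta$ and $i(\pi-\theta)$ each have residue $-\theta(\pi-\theta)/(4\sin^2\theta)$. As a check, (25) reproduces the known magnitudes $5/27$ and $11/27$ of the lowest matter and ghost coefficients of the cubic vertex.

### 5.1 Arbitrary frequencies

*There is an absolute constant $b>0$ such that, for large $N$, every regulator of rank $N$ has*

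$$
\Delta_N\geq b\,e^{-\pi\sqrt{2N}}. \tag{26}
$$

By (24), $I_N$ is a rational function of $\zeta$ of degree at most $2N$, with values in $[0,1]$. On the other hand, (25) can be rewritten for $-1\leq\zeta\leq1$ as

$$
|\zeta|=\frac{\pi\zeta}{4\arctan\zeta}\,I_\infty+\frac{\zeta\arctan\zeta}{\pi}.
$$

The two explicit functions on the right are analytic near $[-1,1]$. By Bernstein's theorem they can be approximated to within $e^{-5\sqrt N}$ by polynomials of degree $O(\sqrt N)$. Substitute these polynomials, and replace $I_\infty$ by $I_N$. The result is a rational function of degree $2N+O(\sqrt N)$ that approximates $|\zeta|$ with error $O(\Delta_N+e^{-5\sqrt N})$.

Stahl's theorem [17] states that the least uniform error in approximating $|\zeta|$ on $[-1,1]$ by rational functions of degree $r$ is asymptotic to $8e^{-\pi\sqrt r}$. Here $\sqrt r=\sqrt{2N}+O(1)$. Since $5>\pi\sqrt2$, the bound (26) follows.

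### 5.2 Integer frequencies

*For the conventional choice $\kappa_m=m$ there is a constant $b'>0$ such that*

$$
\Delta_N\geq b'/\ln2N. \tag{27}
$$

From (24), $I_N\leq\zeta^2\,\bar\psi_1\Theta^{-2}\psi_1$. Using $t^{-1}=\kappa_o^{1/2}R\kappa_e^{-1/2}$, equation (3) and $v_1^2\leq1$, we find

$$
\bar\psi_1\Theta^{-2}\psi_1=\sum_e\frac{R_{1e}^2}{e}\leq\frac{16}9\sum_e\frac{w_e^2}{e}.
$$

The secular equation of [4] gives, for $z>0$,

$$
1+\sum_e\frac{w_e^2z^2}{z^2+e^2}=\prod_{j=1}^N\frac{1+z^2/(2j-1)^2}{1+z^2/(2j)^2}\leq\frac{\pi z}2\coth\frac{\pi z}2\leq1+\frac{\pi z}2 .
$$

The first inequality holds because every factor of the infinite product exceeds $1$. Consequently $\sum_{e\leq z}w_e^2\leq\pi z$. Summing over dyadic intervals gives $\sum_ew_e^2/e\leq2\pi\lceil\log_22N\rceil$.

Thus $I_N=O(\theta^2\ln2N)$ for $\theta\leq\pi/4$, whereas $I_\infty\geq2\theta/\pi$. Choosing $\theta$ to be a small multiple of $1/\ln2N$ proves (27).

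## 6 Conclusion and Outlook

We have shown that the consistent cutoffs of Bars and Matsuo are quadrature rules for the measure (12), and that accuracy of the rule is a workable principle for fixing the frequencies. The choice (14) keeps associativity exact and replaces the power laws observed in [9] by a proved error $O(e^{-c\sqrt N})$.

To reach a uniform accuracy $\Delta$ in the sense of (23), this choice needs at most $N=(4/\pi^2+o(1))\ln^2(1/\Delta)$. Every regulator needs at least $(1/2\pi^2-o(1))\ln^2(1/\Delta)$. The number of modes is therefore optimal to within an asymptotic factor of $8$. For integer frequencies it grows at least exponentially in $1/\Delta$.

Several questions remain open. We have not closed the factor of $8$. The lower bound concerns all vertices together, and a rule adapted to the cubic vertex alone might converge faster. Our estimates are asymptotic, and we have not determined the value of $N$ at which (14) overtakes the conventional choice.

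The result of section 4.3 concerns integrands. Integrated amplitudes require control of vanishing Schwinger parameters, as well as the usual treatment of the tachyon. Finally, as in [4], the Virasoro algebra and the BRST operator are not realized at finite $N$. It would be interesting to see whether their violation on low-lying states also decays faster than any power of $N$.
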